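\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Multiplicity one for Hecke operators on the projective line over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We prove a multiplicity one theorem in the analytic Langlands correspondence for $\PGL_2$ and the projective line with any number of marked points. The ground field $F$ is a local field of characteristic zero. The case of main interest is that of a $p$-adic field.

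Let $\Bun$ be the moduli space of $\PGL_2$-bundles on $\PP^1$ with parabolic structures at $N\ge4$ rational points. Every other closed point $x$ of $\PP^1$ defines a Hecke operator on the space $L^2(\Bun(F))$ of square-integrable half-densities. It integrates over the modifications of a bundle at $x$, which form a projective line over the residue field of $x$ (see \cite{BK}, \cite{EFK1}, \cite{EFK3}). These operators commute. The multiplicity one problem asks whether a joint eigenfunction is determined, up to a scalar, by its eigenvalues.

Etingof, Frenkel and Kazhdan \cite{EFK2} showed that the operators at rational points are compact and have no common kernel. Thus the multiplicities are finite. For $F=\mathbb C$ they proved that the spectrum is simple. That proof, like their treatment of $F=\mathbb R$, rests on the Gaudin differential equations, which are not available over a $p$-adic field. For $N=4$ one can use instead the symmetric kernel found by Kontsevich \cite{Ko}. For a $p$-adic field and $N\ge5$, as far as we know, only finiteness of the multiplicities was known.

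We show that for every $N$ \emph{the Hecke operators at the closed points of degree at most $d=N-3$ have simple joint spectrum}. We also recover each eigenfunction from its eigenvalues. Put the marked points at $0,1,t_1,\ldots,t_d,\infty$, and set $Q=z(z-1)\prod_i(z-t_i)$. An eigenfunction on the even component of $\Bun$ can be viewed as a homogeneous function $\tilde f(y_*,y_1,\ldots,y_d)$. For a polynomial $P$ of degree $d$, let $\beta(P)$ be its eigenvalue for the suitably normalized Hecke operator at the divisor of $P$. Then, in the sense of distributions,
$$
\tilde f(y_*,y)=\mathrm{const}\cdot\int\beta(P)\,
\psi\Bigl(-y_*\frac{P(1)}{Q'(1)}-\sum_i y_i\frac{P(t_i)}{Q'(t_i)}\Bigr)\,dP .
$$
Moreover, the functions $\beta$ form an orthogonal basis of the $L^2$-space on the monic polynomials of degree $d$.

The main result, theorem \ref{main}, is more general. The points $t_i$ need not be rational, and they may carry arbitrary infinite-dimensional irreducible unitary representations, including supercuspidal ones. We do not decide whether rational points alone separate the spectrum over a $p$-adic field, and we claim nothing in positive genus.

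The proof has two main steps. First we write the Hecke operator at a divisor as an average of unitary operators over a variety of polynomial matrices. Over a splitting field, a product of elliptic curves dominates this variety, and this makes the averaging measure finite over $F$. Then we construct a unitary Fourier transform $W$ for which $W(H_Pf)(P')$ is symmetric in $P$ and $P'$. The symmetry comes from the residue theorem.

Several ideas are borrowed. The roots of $P$ are Sklyanin's separated variables \cite{Sk}. Frenkel \cite{Fr} related these variables to Drinfeld's Whittaker coefficients \cite{Dr}, and Teschner \cite{Te} applied them to the spectral problem over $\mathbb C$. The symmetry above extends Kontsevich's observation for $N=4$, and multiplication laws of this kind for larger $N$ are studied by Kontsevich and Odesskii \cite{KO}. For rational points, the description of a Hecke operator as an average of unitary operators comes from \cite{EFK2}, as do the ideas used in section \ref{discrete}.

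Section \ref{alg} contains the algebra of polynomial matrices. In section \ref{local} we define the operators, state the main theorem and prove that the spectrum is discrete. Section \ref{sov} proves the symmetry and completes the proof. In section \ref{bundles} we return to parabolic bundles.

\medskip\noindent
{\it Notation.} We write $\cP_k$ for the space of polynomials in $z$ of degree at most $k$, and $dP$ for the product of the differentials of their coefficients. We set $n(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ and $m(c)=\left(\begin{smallmatrix}c&0\\0&1\end{smallmatrix}\right)$. Over a local field we fix a non-trivial additive character $\psi$ and the self-dual Haar measure. The absolute value is the normalized one, and $d^\times\lambda=d\lambda/|\lambda|$. Inner products are linear in the first variable.

\section{Polynomial matrices}\label{alg}

In this section $F$ is any field of characteristic zero.

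\subsection{The varieties $X_P$ and $Y_P$}

We say that a matrix $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of rational functions of $z$ has \emph{order at most $k$} if
$$\deg A,\ \deg D\le \tfrac k2,\qquad \deg B\le\tfrac{k+1}2,\qquad \deg C\le\tfrac{k-1}2 .$$
These bounds add under multiplication and are preserved by the adjugate. If $M$ has order at most $k$ and $\deg\det M=k$, then $M^{-1}$ has order at most $-k$.

\medskip\noindent
{\bf Definition.} For $k\ge0$, let $\cR_k$ be the space of polynomial matrices of order at most $k$ such that $M(0)$ preserves the line $(0:1)$ and $M(1)$ preserves the line $(1:1)$. The last two conditions read
$$B(0)=0,\qquad A(1)+B(1)=C(1)+D(1).$$

Before these conditions are imposed, the top row has $k+2$ coefficients and the bottom row has $k+1$. Hence $\dim\cR_k=2k+1$. We have $\cR_k\cR_l\subset\cR_{k+l}$, $\adj\cR_k=\cR_k$ and $\det\cR_k\subset\cP_k$. We will often use that \emph{$\cR_0$ consists of the scalars}; this remains true with coefficients in any $F$-algebra. Fix a non-zero translation-invariant top form $dM$ on each $\cR_k$. For $k=1$ take $dA\wedge d(B/z)\wedge dC$.

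Call a polynomial $P$ of degree $k\ge1$ \emph{admissible} if it is squarefree and $P(0)P(1)\ne0$. For such $P$ put
$$Y_P=\{M\in\cR_k:\det M=P\}.$$
Let $X_P\subset\PP(\cR_k)$ be the subscheme on which $\det M$ is a non-zero multiple of $P$. Then $Y_P\to X_P$ is an \'etale double cover, with involution $M\mapsto-M$.

For $x\ne0,1$ and $s\ne0,1,x$, the matrix
\begin{equation}\label{Msx}
M_{s,x}=\mat{-x(s-1)/(s-x)}{\varrho z}{-1}{s},\qquad \varrho=\frac{s(s-1)}{s-x},
\end{equation}
lies in $\cR_1$ and has determinant $\varrho\,(z-x)$. The kernel of $M_{s,x}(x)$ is $(s:1)$. Products of these matrices show that every $X_P$ is non-empty.

\begin{lem}\label{smooth}
The scheme $X_P$ is smooth and geometrically irreducible of dimension $k$. The map $\det:\cR_k\to\cP_k$ is smooth along $Y_P$.
\end{lem}

\begin{proof}
We may assume that $F$ is algebraically closed. Let $x_1,\ldots,x_k$ be the roots of $P$. They are simple, so $M(x_j)$ has rank one for $M\in X_P$. The kernels define a morphism $X_P\to(\PP^1)^k$.

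Suppose that $M$ and $M'$ are points with values in $F$ or in $F[\epsilon]/(\epsilon^2)$ that have the same kernels. Then $M'\adj M$ vanishes at every $x_j$, so $M'M^{-1}$ is a polynomial matrix. It lies in $\cR_0$, hence is a scalar. Thus our morphism is injective on points and on tangent vectors.

On the other hand, $X_P$ is locally cut out by $k$ equations in $\PP^{2k}$. It follows that $X_P$ is smooth of dimension $k$ and that the morphism is an open immersion. The tangent spaces of $Y_P$ then have dimension $k=\dim\cR_k-\dim\cP_k$, which gives the last assertion.
\end{proof}

Define a top form $\eta_P$ on $Y_P$ by $dM=\eta_P\wedge\det^*dP$. Its tensor square descends to $X_P$, and homogeneity gives
\begin{equation}\label{scale}
\eta_{\lambda P}^2=\lambda^{-1}\eta_P^2\qquad\text{on }X_{\lambda P}=X_P .
\end{equation}

For $k=1$, write $M=cM_{s,x}$ and $\det M=\lambda(z-x)$, so that $\lambda=c^2\varrho$. Then $dM=\pm c^2\varrho(s-x)^{-1}dc\wedge ds\wedge dx$ and $dP=\pm\lambda\,d\lambda\wedge dx$. Therefore
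\begin{equation}\label{etaone}
4\eta_{z-x}^2=\frac{ds^2}{s(s-1)(s-x)} .
\end{equation}
So $Y_{z-x}$ is birational to the elliptic curve $w^2=s(s-1)(s-x)$, and $\eta_{z-x}$ is a regular differential on that curve.

\subsection{Multiplication}

Let $k,l\ge1$, and let $\mu:\cR_k\times\cR_l\to\cR_{k+l}$ be the product map. Let $\xi$ be the vector field generating the action $(M_1,M_2)\mapsto(cM_1,c^{-1}M_2)$. We regard $\det M_1$ and $\det M_2$ as binary forms of degrees $k$ and $l$, and write $\Res$ for their resultant.

\begin{lem}\label{jac}
One has $\mu^*dM=c\cdot\Res\cdot\, i_\xi(dM_1\wedge dM_2)$ for some $c\in F^\times$.
\end{lem}

\begin{proof}
Assume that $F$ is algebraically closed. The form $\mu^*dM$ has degree one less than the top degree and is killed by $i_\xi$. Since $\xi$ vanishes only at the origin, it equals $J\,i_\xi(dM_1\wedge dM_2)$ for a polynomial $J$. By homogeneity $J$ has degree $2l$ in $M_1$, and so does $\Res$. It is therefore enough to show that $J\ne0$ wherever $\Res\ne0$, and that the hypersurface $\Res=0$ is irreducible.

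Suppose that $\Res\ne0$, and let $(\delta M_1,\delta M_2)$ lie in the kernel of $d\mu$. Put
$$Z=M_1^{-1}\delta M_1=-\delta M_2\,M_2^{-1}.$$
At each finite point one of $M_1,M_2$ is invertible, and one of the two determinants has full degree. Hence $Z\in\cR_0$, so the kernel is spanned by $\xi$. This means that $J\ne0$.

For each $x\in\PP^1$, the quadratic form $M\mapsto(\det M)(x)$ on $\cR_k$ is non-zero, as products of matrices (\ref{Msx}) show. For $x\ne0,1,\infty$, its restriction to $\cR_1\subset\cR_k$ is
$$A^2+Ab-AC-xbC,\qquad b=B/z .$$
This form is non-degenerate, so the quadric in $\cR_k$ is irreducible.

Now consider the subvariety of $\PP^1\times\cR_k\times\cR_l$ given by $(\det M_1)(x)=(\det M_2)(x)=0$. It is defined by two equations, and all its fibers over $\PP^1$ have codimension two. Thus each of its components dominates $\PP^1$. The general fiber is irreducible, so the subvariety is irreducible. Its projection to $\cR_k\times\cR_l$ is the hypersurface $\Res=0$.
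\end{proof}

\begin{prop}\label{mult}
Let $P$ and $P'$ have degrees $k$ and $l$, and suppose that $PP'$ is admissible. Then $\mu$ induces an open immersion $X_P\times X_{P'}\to X_{PP'}$. On $Y_P\times Y_{P'}$ one has
$$\mu^*\eta_{PP'}=c_{k,l}\,\eta_P\wedge\eta_{P'},$$
where $c_{k,l}\in F^\times$ depends only on $k$ and $l$.
\end{prop}

\begin{proof}
Let $\mu_0:\cP_k\times\cP_l\to\cP_{k+l}$ be the product map, and let $\zeta$ be the analogue of $\xi$. Sylvester's formula gives $\mu_0^*dP=\pm\Res\cdot\, i_\zeta(dP_1\wedge dP_2)$. The map $\det\times\det$ carries $\xi$ to $2\zeta$.

Restrict lemma \ref{jac} to the hypersurface on which $\det M_1$ has the same leading coefficient as $P$. On this hypersurface
\begin{align*}
i_\xi(dM_1\wedge dM_2)&=\pm2\,\eta_{P_1}\wedge\eta_{P_2}\wedge{\det}^*i_\zeta(dP_1\wedge dP_2),\\
\mu^*dM&=\pm\Res\cdot\,\mu^*\eta_{P_1P_2}\wedge{\det}^*i_\zeta(dP_1\wedge dP_2).
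\end{align*}
The resultants cancel, and the formula follows. In particular $X_P\times X_{P'}\to X_{PP'}$ is \'etale.

It remains to check injectivity. If $M_1M_2=cM_1'M_2'$, then $M_1'^{-1}M_1=cM_2'M_2^{-1}$. This matrix has no poles, because $P$ and $P'$ are coprime. So it lies in $\cR_0$ and is a scalar.
\end{proof}

\begin{cor}\label{regular}
The form $\eta_P$ is regular on every smooth projective compactification of $Y_P$.
\end{cor}

\begin{proof}
We may assume that $F$ is algebraically closed and that $P=\prod_j(z-x_j)$. Consider the product map $\prod_jY_{z-x_j}\to Y_P$. Its image is stable under $-1$ and has dense image in $X_P$. So the map is generically finite onto each component of $Y_P$.

By proposition \ref{mult} and (\ref{etaone}), the pull-back of $\eta_P$ is a regular form on a product of elliptic curves. Regular top forms are birational invariants of smooth projective varieties, and the trace of a regular top form is regular. Since $\eta_P$ is a non-zero multiple of the trace of its pull-back, it is regular.
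\end{proof}

\section{Hecke operators over local fields}\label{local}

From now on $F$ is a local field of characteristic zero.

\subsection{Measures}

For admissible $P$, let $\nu_P=|4\eta_P^2|^{1/2}$. This is a measure on $X_P(F)$. Let $\cR_k^1\subset\cR_k$ be the affine hyperplane $C(1)+D(1)=1$, viewed as a chart of $\PP(\cR_k)$, and let $dM_0$ be the induced measure on it.

Writing $M=cM_0$ and $\lambda=c^2$, we have $dM=\pm\frac12c^{2k+1}\,(d\lambda/\lambda)\wedge dM_0$. Hence, for every non-negative measurable function $h$,
\begin{equation}\label{disint}
\int_{\cP_k(F)}\int_{X_P(F)}h(M,P)\,d\nu_P\,dP
=\int_{\cR_k^1(F)}\int_{F^\times}h(M_0,\lambda\det M_0)\,|\lambda|^{k+\frac12}\,d^\times\lambda\,dM_0 .
\end{equation}

\begin{lem}\label{finite}
The total mass $\|\nu_P\|$ is finite for every admissible $P$. It is locally bounded on an open subset of full measure in $\cP_k(F)$.
\end{lem}

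\begin{proof}
Every point of $X_P(F)$ lifts to $Y_{\lambda P}(F)$ for exactly one class $\lambda\in F^\times/F^{\times2}$. There are finitely many classes. So by (\ref{scale}) it suffices to prove both assertions for $\int_{Y_P(F)}|\eta_P|$.

This integral is finite by resolution of singularities and corollary \ref{regular}, since a regular top form on a compact manifold has finite volume.

Now apply the same corollary over the function field of $\cP_k$, and spread out. Over a non-empty Zariski open subset of $\cP_k$, the family $Y_P$ embeds into a smooth projective family on which $\eta$ is a regular relative form. On $F$-points this family is a proper submersion. Hence the fiber integrals are locally bounded.
\end{proof}

\subsection{The operators and the main theorem}

Fix a monic squarefree polynomial $T$ of degree $d\ge1$ with $T(0)T(1)\ne0$. Put
$$Q=z(z-1)T,\qquad E=F[z]/(T),$$
and let $t\in E$ be the class of $z$. We write $|c|_E=|N_{E/F}\,c|$ and $\tr=\tr_{E/F}$.

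Let $(\pi,V)$ be an irreducible unitary representation of $G=\PGL_2(E)$. It is a tensor product over the fields composing $E$, and we assume that every factor is infinite-dimensional. We use two standard facts.

\begin{itemize}
\item[(i)] The representation $\pi$ is admissible (\cite{HC}, \cite{B1}). Hence $\pi(\varphi)$ is compact for every $\varphi\in L^1(G)$.
\item[(ii)] The restriction of $\pi$ to the upper triangular subgroup is irreducible (\cite{B2}, \cite{Ba}). Hence we can identify $V$ with the Kirillov model $L^2(E)$, in which
$$(\pi(n(r))f)(u)=\psi(\tr(ru))f(u),\qquad(\pi(m(c))f)(u)=|c|_E^{1/2}f(cu).$$
\end{itemize}

\noindent
{\bf Definition.} A non-constant polynomial $P$ is \emph{good} if it is squarefree and prime to $Q$. The Hecke operator at a good polynomial $P$ is
$$H_P=|P(t)|_E^{-1/2}\int_{X_P(F)}\pi(M(t))\,d\nu_P(M).$$

By lemma \ref{finite} this is a bounded operator on $V$. By (\ref{scale}),
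$$H_{\lambda P}=|\lambda|^{-(d+1)/2}H_P .$$
In section \ref{bundles} we compare it with the usual Hecke operator on parabolic bundles.

\begin{lem}\label{commute}
The operators $H_P$ are self-adjoint and commute with each other. If $PP'$ is good, then $H_PH_{P'}=\kappa H_{PP'}$, where $\kappa>0$ depends only on the degrees of $P$ and $P'$.
\end{lem}

\begin{proof}
The adjugate is a linear involution of $\cR_k$ that preserves $\det$. So it preserves $\nu_P$. It replaces $\pi(M(t))$ by its inverse, which proves self-adjointness.

The product formula follows from proposition \ref{mult}. Indeed, by lemma \ref{smooth} the image of the open immersion is Zariski dense, so its complement has measure zero.

Taking adjoints in the product formula, we see that $H_P$ and $H_{P'}$ commute when $P$ and $P'$ are coprime. Finally, every $H_P$ is a multiple of a product of operators at monic irreducible polynomials. Any two such polynomials are equal or coprime.
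\end{proof}

Let $\cL$ be the Hilbert space of measurable functions $\phi$ on $\cP_d(F)$ that satisfy $\phi(\lambda P)=|\lambda|^{-(d+1)/2}\phi(P)$ and are square-integrable on an affine hyperplane not containing $0$. These functions are half-densities on $\PP(\cP_d)(F)$, so a change of hyperplane multiplies the norm by a constant.

\begin{thm}\label{main}
(a) The space $V$ has an orthonormal basis of joint eigenvectors of all the operators $H_P$.

(b) Two joint eigenvectors are proportional if they have the same eigenvalue for every good irreducible polynomial of degree at most $d$.

(c) There is a unitary isomorphism $W:V\to\cL$, given by (\ref{W}) below, with the following property. If $f\ne0$ and $H_Pf=\beta(P)f$ for all good $P$, then $Wf$ is a non-zero multiple of $\beta|_{\cP_d(F)}$. In particular, the eigenvalue functions form an orthogonal basis of $\cL$.
\end{thm}

Part (a) is proved in the next subsection, and parts (b) and (c) in section \ref{proofs}.

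\subsection{Discreteness of the spectrum}\label{discrete}

Let $U_k\subset\cP_k(F)$ be the open set of good polynomials of degree $k$ near which $\|\nu_P\|$ is bounded. Its complement has measure zero. For $a\in C_c^\infty(U_k)$ put
$$H(a)=\int a(P)H_P\,dP .$$
These operators commute with all the $H_P$, and hence with each other.

\begin{lem}\label{nondeg}
(a) As $|x|\to\infty$, the operators $|x-t|_E^{1/2}\|\nu_{z-x}\|^{-1}H_{z-x}$ tend strongly to the identity.

(b) Let $k\ge1$. If $H(a)f=0$ for all $a\in C_c^\infty(U_k)$, then $f=0$.
\end{lem}

\begin{proof}
(a) By (\ref{etaone}), $d\nu_{z-x}=|s(s-1)(s-x)|^{-1/2}ds$. Fix a large $K$. As $|x|\to\infty$, the region $K\le|s|\le|x|/K$ has mass at least a positive constant times $|x|^{-1/2}\log|x|$. Its complement has mass $O_K(|x|^{-1/2})$.

By (\ref{Msx}), the matrix $s^{-1}M_{s,x}(t)$ is uniformly close to the identity on this region when $K$ is large. The assertion now follows from the strong continuity of $\pi$.

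(b) The hypothesis gives $H_Pf=0$ for almost all $P$. The map $(x_1,\ldots,x_k)\mapsto\prod(z-x_j)$ is a local isomorphism to the monic polynomials when the $x_j$ are distinct. Therefore
$$H_{z-x_1}\cdots H_{z-x_k}f=0$$
for almost all $(x_1,\ldots,x_k)\in F^k$. By (a), a vector killed by $H_{z-x}$ for almost all $x$ is zero. By Fubini's theorem we can remove the factors one at a time.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Take $k=2d+3$. Then $\cR_k$ contains $z(z-1)Z$ for every matrix $Z$ with entries of degree less than $d$. So the linear map $M\mapsto M(t)$ from $\cR_k$ to the $2\times2$ matrices over $E$ is surjective.

By (\ref{disint}), $H(a)$ is the integral of $\pi(M(t))$ against a finite absolutely continuous measure on $\PP(\cR_k)(F)$. The map from this space to $G$ is a submersion wherever it is defined. Hence $H(a)=\pi(\varphi)$ for some $\varphi\in L^1(G)$, and $H(a)$ is compact.

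For real $a$, the operators $H(a)$ are compact, self-adjoint and commute. By lemma \ref{nondeg} they have no common kernel. So $V$ is the Hilbert sum of their joint eigenspaces, and these are finite-dimensional. The commuting self-adjoint operators $H_P$ preserve each of these spaces, and can be diagonalized on it simultaneously.
\end{proof}

\section{Separation of variables}\label{sov}

\subsection{The transform $W$}

We identify $\cP_d(F)$ with $F\times E$ by the linear coordinates
$$u_*=\frac{P(1)}{Q'(1)},\qquad u=\frac{P(t)}{Q'(t)} .$$
These are residues of $P\,dz/Q$. Normalize the Haar measure on $E$ so that $dP=du_*\,du$, and define the norm of $\cL$ on the hyperplane $u_*=1$.

For $y\in F^\times$ put $\tau(y)=\pi(m(y))$. For a Schwartz--Bruhat function $b$ on $\cP_d(F)$ put
$$\hat b(y,u)=\int_Fb(u_*,u)\psi(-yu_*)\,du_*,\qquad
v(b)=\int_F|y|^{-1/2}\,\tau(y)^{-1}\hat b(y,\cdot)\,dy\in V .$$
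The second integral converges absolutely in $V=L^2(E)$.

\begin{lem}\label{Wlem}
There is a unitary isomorphism $W:V\to\cL$ such that for all $b$ and $f$
\begin{equation}\label{W}
(v(b),f)=\int_{\cP_d(F)}b(P)\,\overline{Wf(P)}\,dP .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi$ be a unitary character of $F^\times$ and $\phi$ a Schwartz--Bruhat function on $F$. Tate's local functional equation \cite{Ta} on the critical line reads
$$\int\hat\phi(y)\chi(y)^{-1}|y|^{-1/2}dy=\gamma(\chi)\int\phi(u_*)\chi(u_*)|u_*|^{-1/2}du_*,$$
where $\gamma$ is continuous and $|\gamma(\chi)|=1$. Apply the spectral theorem to the unitary representation $\tau$ of $F^\times$. We get a unitary operator $\Gamma$ on $V$ such that
$$v(b)=\Gamma\int|u_*|^{-1/2}\,\tau(u_*)\,b(u_*,\cdot)\,du_* .$$
This holds first for product functions $b$, and then for all $b$ by linearity and continuity. Therefore (\ref{W}) holds with
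$$Wf(u_*,u)=|u_*|^{-(d+1)/2}\,(\Gamma^{-1}f)(u/u_*).$$
This formula defines a unitary isomorphism onto $\cL$.
\end{proof}

\subsection{The symmetry}

\begin{prop}\label{symmetry}
For all $a,b\in C_c^\infty(U_d)$ one has $H(a)v(b)=H(b)v(a)$.
\end{prop}

\begin{proof}
Fix $f\in V$ and let $I=(H(a)v(b),f)$. We will express $I$ through integrals of $a(P)b(P')$ against functions of the product $PP'$.

\smallskip\noindent
STEP 1. Put $a_1(P)=a(P)|P(t)|_E^{-1/2}$. Since $H_P$ is self-adjoint, (\ref{disint}) gives
$$I=\int a_1(\lambda\det M_0)\,|\lambda|^{d+\frac12}|y|^{-\frac12}\,
\bigl(\hat b(y,\cdot),\,\pi(m(y)M_0(t))f\bigr)\,dy\,d^\times\lambda\,dM_0 .$$
This integral converges absolutely. Indeed, the inner product is bounded by $\|\hat b(y,\cdot)\|\,\|f\|$, and $\|\nu_P\|$ is bounded on the support of $a$.

Put $M=m(y)M_0$, and replace $\lambda$ by $\lambda y$. Up to a set of measure zero, $M$ runs over all polynomial matrices of order at most $d$ with
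$$B(0)=0,\qquad C(1)+D(1)=1,$$
and $y=A(1)+B(1)$. The top rows form a vector space of dimension $d+1$, so the Lebesgue measure on these matrices is $dM=|y|^d\,dy\,dM_0$. The powers of $|y|$ cancel:
\begin{equation}\label{I2}
I=\int a_1(\lambda\det M)\,|\lambda|^{d+\frac12}\,
\bigl(\hat b(y,\cdot),\,\pi(M(t))f\bigr)\,d^\times\lambda\,dM .
\end{equation}

\smallskip\noindent
STEP 2. Fix $\lambda$ and the bottom row $(C,D)$. Discarding a set of measure zero, we may assume that $C$ and $D$ are coprime and have the largest allowed degrees, and that $D$ is prime to $Q$.

The linear map $(A,B)\mapsto R=AD-BC$ is then injective. For if $R=0$, then $(A,B)=r(C,D)$ with $r$ a polynomial. The degree bounds force $r$ to be constant, and $B(0)=0$ forces $r=0$. By dimension, the map is an isomorphism onto $\cP_d$. So we may integrate over $P=\lambda R$ instead of $(A,B)$, and the Jacobian depends only on $(C,D,\lambda)$.

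We have
$$M=n(B/D)\,m(R)\,g,\qquad g=\mat{1/D}{0}{C}{D},\qquad y=\frac{R(1)+B(1)}{D(1)} .$$
Let $h=\pi(g(t))f\in L^2(E)$. This function depends only on $(C,D)$ and $f$. By the formulas of the Kirillov model,
\begin{equation}\label{inner}
\bigl(\hat b(y,\cdot),\pi(M(t))f\bigr)
=|R(t)|_E^{1/2}\int b(P')\,\psi(-\Lambda)\,\overline{h(R(t)u)}\,dP' .
\end{equation}
Here $(u_*,u)$ are the coordinates of $P'$, and
$$\Lambda=u_*\frac{R(1)}{D(1)}+u_*\frac{B(1)}{D(1)}+\tr\Bigl(u\,\frac{B(t)}{D(t)}\Bigr).$$

\smallskip\noindent
STEP 3. We claim that, for fixed $(C,D)$, the phase $\Lambda$ depends only on the product $RP'$. This is clear for its first term. Since $B(0)=0$, the other two terms add up to the sum of the residues of
$$\omega=\frac{P'B}{QD}\,dz$$
at the roots of $Q$. By the residue theorem, this is minus the sum of the residues of $\omega$ at the roots of $D$ and at $\infty$. Now write
$$\omega=\frac{P'A}{QC}\,dz-\frac{RP'}{QCD}\,dz .$$
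The first form on the right is regular at the roots of $D$.

At infinity, $P'/Q=O(z^{-2})$. If $d$ is even, then $\deg B\le\deg D$, so $\omega$ has no residue there. If $d$ is odd, then $\deg A\le\deg C$, so the first form on the right has no residue there.

Let $\Sigma$ be the set of roots of $D$, together with $\infty$ when $d$ is odd. We obtain
$$\Lambda=\frac{(RP')(1)}{Q'(1)D(1)}+\sum_{x\in\Sigma}\res_x\frac{RP'}{QCD}\,dz ,$$
which proves the claim.

\smallskip\noindent
STEP 4. The argument of $h$ in (\ref{inner}) is $(RP')(t)/Q'(t)$, so it also depends only on $RP'$. Moreover, $a_1(P)|R(t)|_E^{1/2}=|\lambda|^{-d/2}a(P)$. Applying Fubini's theorem to (\ref{I2}), we get
$$I=\int_{(C,D,\lambda)}\Bigl[\iint a(P)\,b(P')\,\Phi_{C,D,\lambda}(PP')\,dP'\,dP\Bigr].$$
Neither the functions $\Phi_{C,D,\lambda}$ nor the outer measure depend on $a$ and $b$.

For fixed $(C,D,\lambda)$, the function $|\Phi_{C,D,\lambda}(PP')|$ is a constant times $|h(P(t)u/\lambda)|$. We have $h\in L^2(E)$, and $P(t)$ stays in a compact subset of $E^\times$ on the support of $a$. So the double integral in brackets converges absolutely. It is therefore unchanged when $a$ and $b$ are exchanged. The same is then true of $I$.
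\end{proof}

\subsection{End of the proof}\label{proofs}

\begin{proof}[Proof of theorem \ref{main}(b),(c)]
Let $f\ne0$ satisfy $H_Pf=\beta(P)f$ for all good $P$. The function $\beta$ is real-valued, measurable and locally bounded on $U_d$. Pair the identity of proposition \ref{symmetry} with $f$, and use (\ref{W}). For all $a,b\in C_c^\infty(U_d)$ we get
$$\int a\beta\,dP\cdot\int b\,\overline{Wf}\,dP=\int b\beta\,dP\cdot\int a\,\overline{Wf}\,dP .$$
By lemma \ref{nondeg}(b) we can choose $a$ with $\int a\beta\,dP\ne0$. Letting $b$ vary, we find that $Wf=c\beta$ almost everywhere on $U_d$, and hence on $\cP_d(F)$. The constant $c$ is non-zero because $W$ is injective. Together with part (a), this proves (c).

Suppose now that two eigenvectors have the same eigenvalues at the good irreducible polynomials of degree at most $d$. By lemma \ref{commute} they have the same eigenvalues at all good polynomials of degree $d$. Their images under $W$ are then proportional, and this proves (b).
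\end{proof}

\section{Parabolic bundles}\label{bundles}

\subsection{Comparison with the usual operators}

Let $T=\prod_{i=1}^d(z-t_i)$ with $t_i\in F$. At each $t_i$ take the representation of $\PGL_2(F)$ on square-integrable half-densities on $\PP^1(F)$.

A general point of the even component of $\Bun$ is the trivial bundle with a line in each marked fiber. We move the lines at $0,1,\infty$ to the positions $0,1,\infty$, and call the remaining ones $y_1,\ldots,y_d$. This identifies the $L^2$-space of the even component with $V$. As in \cite{EFK2}, the odd component is identified with the even one by the modification along the parabolic line at $\infty$. This involution commutes with the Hecke operators.

For $f\in V$, viewed as a function of $y=(y_1,\ldots,y_d)$, put
$$\tilde f(y_*,y)=|y_*|^{-(d+1)/2}f(y/y_*).$$
Up to a positive factor depending on $x$, the Hecke operator of \cite{EFK2} at a rational point $x$ sends $f$ to
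$$\int_F\tilde f\bigl(w_*-w_0,\ w_1-w_0,\ldots,w_d-w_0\bigr)\,\frac{ds}{|s(s-1)|\prod_i|s-y_i|},$$
where
$$w_0=-\frac xs,\qquad w_*=\frac{1-x}{s-1},\qquad w_i=\frac{t_i-x}{s-y_i}.$$
With the notation of (\ref{Msx}), we have $w_*-w_0=\varrho^{-1}$ and $\varrho\,(w_i-w_0)=M_{s,x}(t_i)\cdot y_i$. The derivative of this fractional linear map is $\varrho\,(t_i-x)(s-y_i)^{-2}$. So the integral equals
$$\prod_i|t_i-x|^{-1/2}\int_F\pi(M_{s,x}(t))^{-1}f\,\frac{ds}{|s(s-1)(s-x)|^{1/2}}=H_{z-x}f .$$

Now let $P$ be a good irreducible polynomial. The Hecke operator at the corresponding closed point is also defined by integrating the absolute value of an algebraic form over the variety of modifications. By the proof of lemma \ref{smooth}, $X_P$ is a dense open subset of that variety. Over a splitting field, the form is the product of the forms attached to the roots of $P$, up to a constant. By proposition \ref{mult}, the same is true of the form defining $H_P$. Hence the two operators agree up to a positive scalar.

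\subsection{Multiplicity one}

\begin{cor}
For every $N\ge4$, the Hecke operators at the unmarked closed points of degree at most $N-3$ have simple joint spectrum on $L^2(\Bun(F))$. On the even component, the eigenfunction with eigenvalues $\beta$ is given by the integral in the introduction.
\end{cor}

\begin{proof}
We have $L^2(\Bun(F))=V\oplus V$. An operator at a point of odd degree exchanges the two summands, and one at a point of even degree preserves them. So each eigenvector $f\in V$ with eigenvalues $\beta$ gives two eigenvectors $(f,\pm f)$, with eigenvalues $(\pm1)^{\deg P}\beta(P)$. These vectors form an orthogonal basis.

By lemma \ref{nondeg}(a), $\beta(z-x)>0$ for large $|x|$. Hence the eigenvalues determine the sign. By theorem \ref{main}(b) they also determine $f$ up to a scalar.

Finally, the Kirillov model of $V$ is obtained by the Fourier transform in $y_1,\ldots,y_d$ with kernel $\psi(\sum u_iy_i)$, up to a constant. Also $\tilde f(y_*,\cdot)=|y_*|^{-1/2}\tau(y_*)f$. So (\ref{W}) says that $Wf$ is a constant multiple of the Fourier transform of the tempered distribution $\tilde f$. The formula follows from theorem \ref{main}(c) by Fourier inversion.
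\end{proof}

\end{document}
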